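\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand*{\N}{\mathbf N}
\newcommand*{\Z}{\mathbf Z}
\newcommand*{\HH}{\mathscr H}
\DeclareMathOperator{\bip}{Bip}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}

\title{Interior and exterior polynomials by tossing coins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\'alm\'an's interior and exterior polynomials of a hypergraph are defined
using an order on the hyperedges, and his main theorem says that they do not
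depend on it. We give a short proof. Run the greedy algorithm and let each of
its steps fail with probability $\eta$. Up to a power of $1-\eta$, the chance
of reaching a hypertree is the exterior polynomial, while the order has no
effect on whether a hypertree is reached. The only input is one exchange of
edges between two spanning trees. The argument also covers the interior
polynomial and all integer-valued submodular functions. As a by-product, we
deduce the duality theorem of K\'alm\'an and Postnikov from its special case
on the number of hypertrees.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the theorem on which K\'alm\'an \cite{K} founded his
extension of the Tutte polynomial to hypergraphs. After ordering the
hyperedges, he counts hypertrees by their internal or external inactivity. The
theorem \cite[Theorem 5.4 and Subsection 5.2]{K} states that the two generating
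functions, called the interior and exterior polynomials, are the same for all
orders, and that this remains true for the integer bases of any integer-valued
submodular function.

Earlier proofs follow two main lines. The original one, modeled on Tutte's
\cite{T}, interchanges two consecutive hyperedges and tracks the activities
through many cases. So do those of Guan, Jin, and Ma \cite{GJM} and of Guan and
Jin \cite{GJ}. The shorter line is due to K\'alm\'an and Postnikov
\cite[Subsection 2.2]{KP}. They start from the description of hypertrees by
linear inequalities, the submodularity of the bounds in those inequalities, and
an integrality theorem for Minkowski sums. Then they sort the lattice points of
a Minkowski sum by a lexicographic rule and use tight sets to show that the
classes are simplices. Cameron and Fink \cite{CF} and Bernardi, K\'alm\'an, and
Postnikov \cite{BKP} developed such counts into a two-variable invariant, the
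latter by decomposing the whole lattice into cones. To reach hypergraphs, all
of these arguments rely on the separate theorem that hypertrees are the bases
of a polymatroid.

Our proof starts from the definition of a hypertree and quotes nothing. We
build a vector greedily, one unit at a time, and toss a coin before each step.
Tails makes us abandon the current hyperedge. A run that ends at a given
hypertree contains one tail for each externally inactive hyperedge, so the
probability of ending at some hypertree is essentially the exterior polynomial.
On the other hand, if the coins leave any hypertree within reach, then the
algorithm finds one, in whatever order it proceeds. Both statements come from
one `sandwich property' of hypertrees, which is proved by exchanging a single
edge. As that property is self-dual, the interior polynomial needs no further
work. For hypergraphs we use no polytope, submodular function, or tight set,
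and we never order the hypertrees.

Several ingredients are old. For graphs, our formula is the classical
expression of network reliability by the Tutte polynomial. The sandwich
property is known as the middle basis axiom for matroids \cite{W} and as the
linking property for base polyhedra \cite{F}. That a greedy algorithm cannot
get stuck early is Edmonds's basic principle of polymatroids \cite{E}. Our
formula is also equivalent to the lattice point count of \cite{KP}, as Remark
\ref{rem:cones} explains. What is new is the route to it.

Section \ref{sec:prelim} collects definitions and Section \ref{sec:sandwich}
proves the sandwich property. Section \ref{sec:poly} establishes
order-independence for hypergraphs and then for polymatroids. Section
\ref{sec:dual}, on which nothing else depends, applies the formula to abstract
duality.

\section{Preliminaries}\label{sec:prelim}

Let $E$ be a finite set and $\N=\{0,1,\ldots\}$. Vectors in $\Z^E$ are compared
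entry by entry. We write $u_e$ for the unit vector of $e\in E$, and put
$f(U)=\sum_{e\in U}f(e)$ for $f\in\Z^E$ and $U\subset E$.

\subsection{Hypergraphs and hypertrees}
A \emph{hypergraph} $\HH=(V,E)$ consists of a finite set $V$ of vertices and a
finite, non-empty family $E$ of non-empty subsets of $V$, the hyperedges, with
repetitions allowed. Joining each hyperedge to its vertices gives a bipartite
graph $\bip\HH$ with color classes $V$ and $E$. We always assume that it is
connected.

A spanning tree of $\bip\HH$ \emph{realizes} the vector $f\in\N^E$ if its
valence at every $e\in E$ is $f(e)+1$. Such vectors are the \emph{hypertrees}
of $\HH$, and we denote their set by $B_\HH$. A spanning tree has $|V|+|E|-1$
edges, each with one end in $E$, so every hypertree has the sum $f(E)=|V|-1$.

\subsection{Review of activities}
The definitions of \cite{K} make sense for any finite set of integer vectors.

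\begin{definition}\label{def:activity}
Let $B\subset\Z^E$ be finite and let $E$ be linearly ordered. With respect to
$f\in B$, an element $e\in E$ is
\begin{itemize}
\item \emph{internally inactive} if $f-u_e+u_x\in B$ for some $x<e$;
\item \emph{externally inactive} if $f+u_e-u_x\in B$ for some $x<e$.
\end{itemize}
Let $\bar\iota(f)$ and $\bar\varepsilon(f)$ be the numbers of elements of the
two kinds. The \emph{interior} and \emph{exterior polynomials} of $B$ are
\[
I_B(\xi)=\sum_{f\in B}\xi^{\bar\iota(f)}
\quad\text{and}\quad
X_B(\eta)=\sum_{f\in B}\eta^{\bar\varepsilon(f)}.
\]
For $B=B_\HH$ they are written $I_\HH$ and $X_\HH$.
\end{definition}

Translating $B$ preserves both kinds of inactivity and negating $B$
interchanges them. Thus for any fixed order and any $m\in\Z^E$,
\begin{equation}\label{eq:flip}
X_{m+B}=X_B\quad\text{and}\quad X_{m-B}=I_B.
\end{equation}

\section{Hypertrees between two bounds}\label{sec:sandwich}

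All we need to know about hypertrees is that a lower and an upper bound which
can be met separately can be met together.

\begin{definition}
A set $B\subset\Z^E$ has the \emph{sandwich property} if the following holds
for all integer vectors $a\le b$. If some member of $B$ is $\ge a$ and some
member of $B$ is $\le b$, then some $f\in B$ satisfies $a\le f\le b$.
\end{definition}

Clearly the property passes from $B$ to $m+B$ and to $m-B$.

\begin{lemma}\label{lem:trees}
The set $B_\HH$ has the sandwich property.
\end{lemma}

\begin{proof}
Choose spanning trees $\Gamma$ and $\Gamma'$, realizing hypertrees $f\ge a$ and
$f'\le b$, so that they share as many edges as possible among all such pairs.
Suppose that $f(e)>b(e)$ for some $e$. Then $\Gamma$ has more edges at $e$ than
$\Gamma'$ does. Delete from $\Gamma$ an edge at $e$ that is not in $\Gamma'$,
and reconnect the two components by an edge of $\Gamma'$. The only entry of $f$
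that may have dropped is $f(e)$, and $f(e)-1\ge b(e)\ge a(e)$. So the new tree
still realizes a hypertree $\ge a$, but it shares more edges with $\Gamma'$.
This contradiction shows that $f\le b$.
\end{proof}

\section{Interior and exterior polynomials}\label{sec:poly}

\subsection{Order-independence}
We come to the main result.

\begin{theorem}[K\'alm\'an]\label{thm:main}
The polynomials $I_\HH$ and $X_\HH$ are the same for all orders of the
hyperedges.
\end{theorem}

It follows from a formula whose right hand side does not mention the order.

\begin{proposition}\label{pro:coins}
Let $B\subset\N^E$ be a non-empty set with the sandwich property, all of whose
members have the sum $r$. Fix $0<\eta<1$. Give each $e\in E$ a coin that shows
tails with probability $\eta$, all tosses being independent, and let $c(e)$ be
the number of heads it shows before its first tail. Then for every order on
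$E$,
\begin{equation}\label{eq:coins}
(1-\eta)^r\,X_B(\eta)=\Prob\,(\,f\le c\text{ for some }f\in B\,).
\end{equation}
\end{proposition}

Let us call a vector in $\N^E$ \emph{feasible} if it is $\le$ some member of
$B$.

\begin{proof}
Start with $h=0$ and visit the elements of $E$ from the largest to the
smallest, obeying the following rule at each $e$.
\begin{quote}
If $h+u_e$ is not feasible, leave $e$. Otherwise look at the next toss of the
coin of $e$. On tails, leave $e$. On heads, add $u_e$ to $h$ and repeat.
\end{quote}
The vector $h$ always remains feasible and $\le c$. We \emph{win} if the final
$h$ is in $B$. Let us show that each side of \eqref{eq:coins} is the
probability of winning.

\emph{The right hand side.} If we win, then $h$ is a member of $B$ that is
$\le c$. Conversely, suppose that some member of $B$ is $\le c$. As the final
$h$ is feasible, the sandwich property gives $f\in B$ with $h\le f\le c$. If we
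had $h(e)<f(e)$, then at the time we left $e$, another step was feasible (it
stayed $\le f$) and the coin would have allowed it (as $h(e)<c(e)$). This is
against the rule, so $h=f$ and we win.

\emph{The left hand side.} Fix $f\in B$, and let $f_e$ be $f$ with its entries
at all $x<e$ replaced by $0$. We end at $f$ if and only if we leave each $e$
with $h=f_e$. All vectors between $0$ and $f$ are feasible, so this happens
exactly when the coin of each $e$ begins with $f(e)$ heads, followed by a tail
in case $f_e+u_e$ is feasible. Since $f\le f+u_e$, the sandwich property shows
that $f_e+u_e$ is feasible if and only if $B$ has a member between $f_e+u_e$
and $f+u_e$. As members of $B$ are non-negative with the sum $r$, those in this
range are exactly those of the form $f+u_e-u_x$ with $x<e$. Hence a tail is
required precisely at the externally inactive elements, and we end at $f$ with
probability $(1-\eta)^r\eta^{\bar\varepsilon(f)}$. Now sum over $f\in B$.
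\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:trees}, the Proposition applies to $B_\HH$, and also to
$m-B_\HH$ if the entries of $m$ are large. In view of \eqref{eq:flip}, the
values of $X_\HH$ and $I_\HH$ on the interval $(0,1)$ do not depend on the
order. These values determine the polynomials.
\end{proof}

\begin{example}
Let $V=\{0,1,2,3\}$ and let $E$ consist of the three triples that contain $0$.
This is the running example $\mathscr G_0$ of \cite{K}. A vector in $\N^E$ is
feasible if its entries are at most $2$ and their sum is at most $3$. Here are
the seven hypertrees, with their entries listed in the order of the visits,
and the tosses that lead to them.
\begin{center}
\begin{tabular}{l|ccccccc}
hypertree&210&201&120&021&111&102&012\\
\hline
first coin&HH&HH&HT&T&HT&HT&T\\
second coin&H&T&HH&HH&HT&T&HT\\
third coin&--&H&--&H&H&HH&HH
\end{tabular}
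\end{center}
Counting tails gives $X_\HH(\eta)=1+3\eta+3\eta^2$.
\end{example}

\begin{remark}\label{rem:cones}
If $\HH$ is a graph, then only the first toss of each coin matters. Our
procedure becomes Kruskal's algorithm on a random subgraph, and
\eqref{eq:coins} is the probability that this subgraph is connected.

In general, the vectors $c$ that lead to $f$ form the cone with apex $f$
spanned by the $u_e$ for which $e$ is not externally inactive. These cones go
back to Crapo's intervals \cite{C}. They appear in \cite{BKP}, one level at a
time in \cite{KP}, and implicitly in the linear quotients of polymatroidal
ideals \cite{HT}. Grouping the vectors $c$ by their sums turns \eqref{eq:coins}
into the count of \cite[Theorem 2.10]{KP}. Here we did not have to prove that
the cones are disjoint, because an algorithm has only one output.
\end{remark}

\subsection{Extension to polymatroids}
Let $\mu$ be an integer-valued function on the subsets of $E$ that is
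\emph{submodular}, i.e., $\mu(U)+\mu(W)\ge\mu(U\cap W)+\mu(U\cup W)$ for all
$U$ and $W$. It need not be non-decreasing. Its set of \emph{integer bases} is
\[
B_\mu=\{\,f\in\Z^E\mid f(E)=\mu(E)\text{ and }f(U)\le\mu(U)
\text{ for all }U\subset E\,\}.
\]
This set is finite because
$\mu(E)-\mu(E\setminus\{e\})\le f(e)\le\mu(\{e\})$, so Definition
\ref{def:activity} applies to it.\footnote{In Subsection 5.2 of the preprint of
\cite{K}, a negation is missing from the definition of an active element. Like
\cite{BKP,CF}, we follow Definition 5.1 there.}

\begin{theorem}[K\'alm\'an]\label{thm:polymatroid}
The polynomials $I_{B_\mu}$ and $X_{B_\mu}$ are the same for all orders on $E$.
\end{theorem}

Only Lemma \ref{lem:trees} has to be replaced. The substitute is a standard
argument in the style of \cite{E}, which we include for completeness.

\begin{lemma}\label{lem:submodular}
The set $B_\mu$ has the sandwich property.
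\end{lemma}

\begin{proof}
Let $a\le b$, where $a$ lies below a member of $B_\mu$ and $b$ lies above
$g\in B_\mu$. Take a maximal integer vector $f$ subject to $a\le f\le b$ and
$f(U)\le\mu(U)$ for all $U$; it exists because $a$ meets these conditions. Call
$U$ tight if $f(U)=\mu(U)$. If $U$ and $W$ are tight, then so is $U\cup W$,
since
\[
f(U\cup W)=f(U)+f(W)-f(U\cap W)\ge\mu(U)+\mu(W)-\mu(U\cap W)\ge\mu(U\cup W).
\]
So the union $T$ of all tight sets is tight or empty, and in either case
$f(T)\ge g(T)$. For $e\notin T$, maximality gives $f(e)=b(e)\ge g(e)$.
Therefore $f(E)\ge g(E)=\mu(E)$, and so $f\in B_\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polymatroid}]
We may assume $B_\mu\ne\varnothing$. Apply Proposition \ref{pro:coins} to
$m+B_\mu$ and $m-B_\mu$, where the entries of $m$ are large, and use
\eqref{eq:flip}.
\end{proof}

\section{Abstract duality}\label{sec:dual}

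The \emph{abstract dual} $\overline\HH=(E,V)$ of $\HH=(V,E)$ has the same
bipartite graph, but with $V$ as its set of hyperedges. K\'alm\'an
\cite[Conjecture 7.1]{K} conjectured that $I_\HH=I_{\overline\HH}$. This was
proved in \cite{KP} by a detailed study of the interior faces of triangulated
root polytopes. The authors remark \cite[Subsection 2.2]{KP} that their
order-free formula might be expected to give a short proof, but that none had
been found. We give one that starts from the case $\xi=1$, which was known
before the conjecture was made.

\begin{theorem}[{Postnikov \cite[Corollary 11.8 and Theorem 12.9]{P}}]
\label{thm:post}
A hypergraph with a connected bipartite graph has as many hypertrees as its
abstract dual.
\end{theorem}

First we rewrite \eqref{eq:coins} as a finite sum. From now on, feasibility
refers to $B_\HH$, and $s(g)$ is the number of non-zero entries of $g$.

\begin{corollary}\label{cor:finite}
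We have
$\displaystyle
I_\HH(\xi)=\sum_{g\text{ feasible}}\xi^{s(g)}(1-\xi)^{|V|-1-g(E)}$.
\end{corollary}

\begin{proof}
Apply \eqref{eq:coins} to $m-B_\HH$, with $m$ large and $\eta=\xi$. The left
hand side is $(1-\xi)^{m(E)-|V|+1}I_\HH(\xi)$. The event on the right is that
the entrywise maximum $\max(m-c,0)$ is feasible. This vector equals a given
feasible $g$ if and only if $c(e)=m(e)-g(e)$ where $g(e)>0$ and $c(e)\ge m(e)$
elsewhere. That has probability $\xi^{s(g)}(1-\xi)^{m(E)-g(E)}$.
\end{proof}

Let $D$ be the set of pairs $(p,q)\in\N^E\times\N^V$ that occur as the valences
of a multiset of edges of $\bip\HH$. Let $w(n,k)$ be the number of ways to
write $k$ as an ordered sum of $n$ non-negative integers. The next statement is
a form of Postnikov's lattice point formula \cite[Theorem 11.3]{P}, which we
recover from Theorem \ref{thm:post}.

\begin{lemma}\label{lem:copies}
For $p\in\N^E$, the number of vectors $q$ with $(p,q)\in D$ is
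\[
\sum_{g\text{ feasible}}\ \prod_{e\in E}w(p(e),g(e)).
\]
\end{lemma}

\begin{proof}
Let $\HH_p$ be the hypergraph on $V$ with $p(e)$ copies of each $e\in E$ and
one more hyperedge $e_0=V$. By Theorem \ref{thm:post}, it suffices to show that
the two numbers count the hypertrees of $\overline{\HH_p}$ and of $\HH_p$,
respectively.

We have $(p,q)\in D$ if and only if each copy can select one of its vertices so
that every $v$ is selected $q(v)$ times. The edges that record such a
selection, together with all edges at $e_0$, form a spanning tree of
$\bip\HH_p$ with valence $q(v)+1$ at each $v$. Conversely, given a spanning
tree with these valences, root it at $e_0$ and let each copy select its parent.
So our vectors $q$ are the hypertrees of $\overline{\HH_p}$.

For the second count, fix a vertex $v_e$ in each hyperedge $e$ of $\HH$ and of
$\HH_p$, using the same vertex for $e$ and its copies. In either hypergraph,
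every hypertree has a realization that contains all edges $ev_e$
(cf.\ \cite[Lemma 3.3]{K}): if $ev_e$ is missing, add it and delete the other
edge at $e$ of the resulting cycle. Contracting the edges $ev_e$ in the
bipartite graph leaves a connected multigraph on $V$, to which $e$ contributes
the \emph{spokes} $v_ev$ for $v\in e\setminus\{v_e\}$. Thus $f$ is a hypertree
if and only if some spanning tree on $V$ has $f(e)$ spokes of each $e$.

It follows that $g\in\N^E$ is feasible if and only if some forest consists of
$g(e)$ spokes of each $e\in E$. The spokes of $e_0$ can complete any forest to
a spanning tree. Hence values given on the copies extend to a hypertree of
$\HH_p$, necessarily in one way, if and only if some forest consists of those
numbers of spokes of the copies. A forest has no parallel edges, so such a
forest is just a forest of spokes of $\HH$ in which the spokes of each $e$ have
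been distributed among the copies of $e$. Therefore a hypertree of $\HH_p$
amounts to a feasible $g$ together with a splitting of each $g(e)$ into $p(e)$
ordered non-negative parts.
\end{proof}

It remains to sum over $p$. Dai, Hou, Liu, Thawinrak, and Wang \cite{DHLTW} use
a similar summation to identify the $h^*$-polynomials of certain root polytopes
with support enumerators, which they relate to interior polynomials by quoting
\cite{KP}.

\begin{theorem}[K\'alm\'an--Postnikov]
As formal power series,
\[
\sum_{(p,q)\in D}\xi^{p(E)}=\frac{I_\HH(\xi)}{(1-\xi)^{|E|+|V|-1}}.
\]
Consequently $I_\HH=I_{\overline\HH}$.
\end{theorem}

\begin{proof}
The series $\sum_{n\ge0}w(n,k)\xi^n$ equals $1/(1-\xi)$ for $k=0$ and
$\xi/(1-\xi)^{k+1}$ for $k>0$. By Lemma \ref{lem:copies}, the left hand side is
therefore
\[
\sum_{g\text{ feasible}}\xi^{s(g)}(1-\xi)^{-g(E)-|E|},
\]
and Corollary \ref{cor:finite} gives the formula. Since $p(E)=q(V)$ for all
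$(p,q)\in D$, the left hand side is the same for $\HH$ and $\overline\HH$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKP} O.~Bernardi, T.~K\'alm\'an, and A.~Postnikov,
\emph{Universal Tutte polynomial}, Adv.\ Math.\ \textbf{402} (2022);
arXiv:2004.00683.

\bibitem{CF} A.~Cameron and A.~Fink,
\emph{The Tutte polynomial via lattice point counting},
J.~Combin.\ Theory Ser.~A \textbf{188} (2022); arXiv:1802.09859.

\bibitem{C} H.~Crapo, \emph{The Tutte polynomial},
Aequationes Math.\ \textbf{3} (1969), 211--229.

\bibitem{DHLTW} Z.~Dai, Q.~Hou, Z.~Liu, W.~Thawinrak, and H.~Wang,
\emph{Counting lattice points in Minkowski sums of cross polytopes},
arXiv:2608.16037.

\bibitem{E} J.~Edmonds,
\emph{Submodular functions, matroids, and certain polyhedra},
in: Combinatorial Structures and their Applications, Gordon and Breach, 1970,
69--87.

\bibitem{F} A.~Frank, \emph{Connections in Combinatorial Optimization},
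Oxford University Press, 2011.

\bibitem{GJ} X.~Guan and X.~Jin,
\emph{A direct proof of well-definedness for the polymatroid Tutte polynomial},
arXiv:2403.05825.

\bibitem{GJM} X.~Guan, X.~Jin, and T.~Ma,
\emph{A direct and elementary proof of the well-definedness of the interior and
exterior polynomials of hypergraphs}, arXiv:2201.12496.

\bibitem{HT} J.~Herzog and Y.~Takayama, \emph{Resolutions by mapping cones},
Homology Homotopy Appl.\ \textbf{4} (2002), 277--294.

\bibitem{K} T.~K\'alm\'an,
\emph{A version of Tutte's polynomial for hypergraphs},
Adv.\ Math.\ \textbf{244} (2013), 823--873; arXiv:1103.1057.

\bibitem{KP} T.~K\'alm\'an and A.~Postnikov,
\emph{Root polytopes, Tutte polynomials, and a duality theorem for bipartite
graphs}, Proc.\ London Math.\ Soc.\ \textbf{114} (2017), 561--588;
arXiv:1602.04449.

\bibitem{P} A.~Postnikov, \emph{Permutohedra, associahedra, and beyond},
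Int.\ Math.\ Res.\ Not.\ (2009), 1026--1106; arXiv:math/0507163.

\bibitem{T} W.~T.~Tutte,
\emph{A contribution to the theory of chromatic polynomials},
Canad.\ J.~Math.\ \textbf{6} (1954), 80--91.

\bibitem{W} N.~White (ed.), \emph{Theory of Matroids},
Cambridge University Press, 1986.

\end{thebibliography}

\end{document}
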